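\documentclass[oneside,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\QRC}{\mathsf{QRC_1}}
\newcommand{\QRCt}{\mathcal{QRC}_1}
\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\ISig}{\mathrm{I}\Sigma_1}
\newcommand{\Comp}{\mathrm{C}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\gnum}[1]{\ulcorner #1 \urcorner}
\newcommand{\subst}[2]{[#1{\leftarrow}#2]}
\newcommand{\ext}{\sqsupseteq}

\title{A Shorter Escape from Vardanyan's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Vardanyan's Theorem, the quantified provability logic of Peano Arithmetic has no computable axiomatization. De Almeida Borges and Joosten showed that the strictly positive language avoids this obstacle: over every sound c.e.\ extension of $\ISig$, its valid principles are those of the decidable calculus $\QRC$. Their proof builds constant domain Kripke models and embeds them in arithmetic by Solovay's method. We give a proof that needs neither step. A refuting realization is defined by recursion on the antecedent of the sequent, using Rosser's trick at each stage, and G\"odel's second incompleteness theorem shows that it works. Decidability comes out of the same argument.
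\end{abstract}

\section{Introduction}

Since G\"odel, we know that a theory such as Peano Arithmetic ($\PA$) can reason about its own proofs. Provability logic asks which general laws of provability the theory can verify. Solovay \cite{Solovay} showed that the propositional laws form the decidable modal logic $\GL$. With quantifiers the answer is very different. Vardanyan \cite{Vardanyan} proved that the resulting logic $\QPL(\PA)$ is $\Pi^0_2$ complete, and Visser and de Jonge \cite{VdJ} extended this to a wide class of theories.

De Almeida Borges and Joosten found a way out by keeping only $\top$, $\land$, $\forall$ and $\Diamond$. They introduced the calculus $\QRC$ and proved it decidable and arithmetically sound in \cite{QRC}, and they proved it arithmetically complete in \cite{Escape}. Their completeness proof has two stages. The first produces a finite constant domain countermodel, through a Lindenbaum lemma for witnessed pairs, an existence lemma and a truth lemma. The second applies Solovay's embedding lemma to this model and proves two further truth lemmas.

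Here these stages are replaced by a syntactic observation (Lemma~\ref{lem:criterion}) and one induction on modal depth (Lemma~\ref{lem:main}). We use no Kripke soundness or completeness theorem, no cut elimination and no Solovay function. The only results we quote are the textbook facts on arithmetization listed in Section~\ref{sec:semantics}.

\subsection{Overview of the paper}

Section~\ref{sec:positive} describes the result and the origin of the ideas, and Section~\ref{sec:calculus} recalls the calculus. All the modal work is in Section~\ref{sec:criterion}. Section~\ref{sec:semantics} sets up the arithmetical semantics and proves soundness. Section~\ref{sec:completeness} contains the new construction and the main theorem. Section~\ref{sec:QPL} draws the consequence for $\QPL(\PA)$, and Section~\ref{sec:future} closes with two questions.

\section{Strictly positive logics}
\label{sec:positive}

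Fix a signature of constants and relation symbols. A \emph{term} is a variable or a constant, and the \emph{strictly positive formulas} are given by
\[
  \varphi ::= \top \mid S(t_1,\dots,t_r) \mid \varphi\land\varphi \mid \Diamond\varphi \mid \forall x\,\varphi .
\]
We call $S(t_1,\dots,t_r)$ an \emph{atom}. As in the propositional reflection calculi of Dashkov \cite{Dashkov} and Beklemishev \cite{Beklemishev}, a formula denotes a c.e.\ extension of a base theory $T$. Conjunction and quantification denote unions, and $\Diamond$ denotes consistency. The set $\QRCt(T)$ consists of the sequents $\varphi\vdash\psi$ such that, under every realization, $T$ proves that the first theory contains the second. The main theorem of \cite{Escape}, which is Theorem~\ref{thm:main} below, says that for sound c.e.\ $T\supseteq\ISig$ this set is decidable and equal to $\QRC$.

Both sides of that theorem have been studied by other methods. On the modal side, Nedeljkovi\'c \cite{Nedeljkovic} and, independently, Joosten and Perini Brogi \cite{JPB} gave cut-free calculi for $\QRC$. Such calculi are applied in \cite{True} to the always true sequents. On the arithmetical side, de Jongh, Jumelet and Montagna \cite{dJJM} obtained Solovay's sentences by witness comparison, and Pakhomov \cite{Pakhomov} proved Solovay's theorem without fixed points. Becker and Sierra Miranda \cite{BSM} removed Kripke semantics by running Solovay's construction on a failed proof search. These three proofs treat all of $\GL$, and each embeds a finite structure in arithmetic. We use strict positivity to argue by induction on the antecedent instead.

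Several of our ingredients are borrowed. From \cite{Escape} we take the counting argument that bounds the domain, the coding of the domain by residues, and the comparison of theories with single sentences in Lemma~\ref{lem:transfer}. The soundness proof is a condensed form of the one in \cite{QRC}. The relation $\Vdash$ of Section~\ref{sec:criterion} adapts the familiar test of evaluating the consequent in the tree of the antecedent (see \cite{Dashkov,Kikot}), and its diamond clause corresponds to the two modal rules of \cite{Nedeljkovic,JPB}. Asking which of several sentences is refuted first is Rosser's trick \cite{Rosser}, as developed by Mostowski \cite{Mostowski} and Kripke \cite{Kripke} and as used in \cite{dJJM}. What appears to be new is the inductive statement of Lemma~\ref{lem:main} and its proof.

\section{Quantified Reflection Calculus with one modality}
\label{sec:calculus}

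We write $\varphi\subst{x}{t}$ for the result of putting $t$ for the free occurrences of $x$ in $\varphi$.

\begin{definition}[$\QRC$, \cite{QRC,Escape}]
Derivability is the least relation $\vdash$ between strictly positive formulas such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
  \item $\varphi\vdash\top$ and $\varphi\vdash\varphi$;
  \item $\varphi\land\psi\vdash\varphi$ and $\varphi\land\psi\vdash\psi$;
  \item $\varphi\vdash\psi$ and $\varphi\vdash\chi$ imply $\varphi\vdash\psi\land\chi$;
  \item $\varphi\vdash\psi$ and $\psi\vdash\chi$ imply $\varphi\vdash\chi$;
  \item $\varphi\vdash\psi$ implies $\Diamond\varphi\vdash\Diamond\psi$;
  \item $\Diamond\Diamond\varphi\vdash\Diamond\varphi$;
  \item $\varphi\vdash\psi$ implies $\varphi\vdash\forall x\,\psi$, if $x$ is not free in $\varphi$;
  \item $\varphi\subst{x}{t}\vdash\psi$ implies $\forall x\,\varphi\vdash\psi$, if $t$ is free for $x$ in $\varphi$;
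  \item $\varphi\vdash\psi$ implies $\varphi\subst{x}{t}\vdash\psi\subst{x}{t}$, if $t$ is free for $x$ in both;
  \item $\varphi\subst{x}{c}\vdash\psi\subst{x}{c}$ implies $\varphi\vdash\psi$, if the constant $c$ occurs in neither $\varphi$ nor $\psi$.
\end{enumerate}
\end{definition}

\section{A criterion for derivability}
\label{sec:criterion}

Fix formulas $\varphi$ and $\psi$. Let $X$ be the set of constants and variables, free or bound, that occur in them. Put $m:=2|X|+1$ and choose a set $D=\{d_0,\dots,d_{m-1}\}$ of $m$ variables outside $X$.

An \emph{assignment} is a map $g:X\to\{0,\dots,m-1\}$. For a subformula $\chi$ of $\varphi$ or $\psi$, we obtain $\chi^g$ by replacing each occurrence of a constant $t$, and each free occurrence of a variable $t$, with $d_{g(t)}$. The finitely many formulas $\chi^g$ are called \emph{instances}, and $\alpha,\beta,\gamma$ range over them. An instance has at most $|X|$ free variables, all in $D$, and its bound variables are in $X$. The immediate subformulas of an instance $\alpha\land\beta$ or $\Diamond\alpha$ are instances. If $\forall x\,\delta$ is an instance, then so is $\delta\subst{x}{d}$ for each $d\in D$.

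\begin{definition}[Components, $\Vdash$]
The finite set $\Comp(\alpha)$ of \emph{components} of $\alpha$ is $\{\alpha\}$ if $\alpha$ is an atom or begins with $\Diamond$. Otherwise,
\[
  \Comp(\top):=\emptyset,\qquad
  \Comp(\beta\land\gamma):=\Comp(\beta)\cup\Comp(\gamma),\qquad
  \Comp(\forall x\,\delta):=\bigcup_{d\in D}\Comp(\delta\subst{x}{d}).
\]
We write $\alpha\Vdash\beta$ when both of the following hold:
\begin{itemize}[itemsep=0pt]
  \item every atom in $\Comp(\beta)$ belongs to $\Comp(\alpha)$;
  \item for every $\Diamond\gamma\in\Comp(\beta)$ there is $\Diamond\alpha'\in\Comp(\alpha)$ with $\alpha'\Vdash\gamma$ or $\alpha'\Vdash\Diamond\gamma$.
\end{itemize}
\end{definition}

This is a recursion on the \emph{modal depth} of $\alpha$, the maximal nesting of diamonds in it. Thus $\Vdash$ is decidable, uniformly in $\varphi$ and $\psi$.

\begin{lemma}
\label{lem:criterion}
If $\alpha\Vdash\beta$, then $\alpha\vdash\beta$.
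\end{lemma}
\begin{proof}
We first show, by induction on the length of $\beta$, that
\begin{equation}\label{eq:components}
  \alpha\vdash\beta \iff \alpha\vdash\gamma \text{ for all } \gamma\in\Comp(\beta).
\end{equation}
Rules (i)--(iv) handle every case except $\beta=\forall x\,\delta$. There we need that $\alpha\vdash\forall x\,\delta$ if and only if $\alpha\vdash\delta\subst{x}{d}$ for all $d\in D$. From left to right, use (i), (viii) and (iv). Conversely, as $m>2|X|$, some $d\in D$ occurs in neither $\alpha$ nor $\delta$. Substituting $x$ for $d$ in $\alpha\vdash\delta\subst{x}{d}$ gives $\alpha\vdash\delta$ by (ix). Since $x$ is not free in $\alpha$, Rule (vii) gives $\alpha\vdash\forall x\,\delta$.

Now suppose $\alpha\Vdash\beta$ and use induction on the modal depth of $\alpha$. By \eqref{eq:components}, $\alpha$ derives its own components, and so it derives the atoms in $\Comp(\beta)$. For $\Diamond\gamma\in\Comp(\beta)$, the induction hypothesis provides $\Diamond\alpha'\in\Comp(\alpha)$ with $\alpha'\vdash\gamma$ or $\alpha'\vdash\Diamond\gamma$. Either way $\alpha\vdash\Diamond\alpha'\vdash\Diamond\gamma$ by (iv)--(vi). Hence $\alpha\vdash\beta$ by \eqref{eq:components}.
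\end{proof}

\section{Arithmetical semantics}
\label{sec:semantics}

From now on, $T$ is a sound c.e.\ extension of $\ISig$, and $\tau(u)$ is any $\Sigma^0_1$ formula that defines a set of axioms for $T$ in $\mathbb N$. This includes the bounded axiomatizations used in \cite{Escape}. We understand ``$\Sigma^0_1$'' up to provable equivalence.

An \emph{axiomatization} is a $\Sigma^0_1$ formula $\sigma(u)$, possibly with parameters. The formula $\Box_\sigma\theta$ says that $\theta$ has a proof in predicate logic from formulas satisfying $\sigma$, where an open axiom stands for its universal closure. We put $\Diamond_\sigma A:=\neg\Box_\sigma\neg A$ and omit the subscript when it is $\tau$. Free variables under a box or inside $\gnum{\cdot}$ remain free and are replaced by their numerals. With $\theta$ ranging over codes of sentences, we abbreviate
\[
  \tau+A \;:=\; \tau(u)\lor u=\gnum{A},
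  \qquad\qquad
  \sigma\ext\sigma' \;:=\; \forall\theta\,(\Box_{\sigma'}\theta\to\Box_\sigma\theta),
\]
and we write $\sigma\equiv\sigma'$ when $\ext$ holds in both directions.

We rely on the following standard facts \cite{Feferman,HP,Boolos}.
\begin{itemize}[itemsep=2pt]
  \item \emph{Derivability conditions.} The predicate $\Box_\sigma$ is $\Sigma^0_1$ and, provably in $T$, closed under predicate logic. If $T\vdash A$, then $T\vdash\Box A$. If $E$ is a $\Sigma^0_1$ formula, then $T\vdash E\to\Box E$.
  \item \emph{Deduction theorem.} $T\vdash\forall\theta\,(\Box_{\tau+A}\theta\leftrightarrow\Box(A\to\theta))$.
  \item \emph{Diagonal lemma.} If $F_1,\dots,F_n$ are computable maps from $n$-tuples of sentences to sentences, each of the form $F_i(\vec\rho)=R_i(\gnum{B_1(\vec\rho)},\dots,\gnum{B_n(\vec\rho)})$ with $R_i$ a fixed formula and the $B_j$ primitive recursive, then there are sentences $\rho_1,\dots,\rho_n$ with $T\vdash\rho_i\leftrightarrow F_i(\vec\rho)$ for all $i$.
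  \item \emph{Second incompleteness theorem.} If $A$ is a sentence and $T+A$ is consistent, then $T\nvdash A\to\Diamond A$.
\end{itemize}

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=2pt]
  \item Provably in $T$, unions are least upper bounds for $\ext$. That is, $\sigma\ext(\sigma_1\lor\sigma_2)$ is equivalent to $(\sigma\ext\sigma_1)\land(\sigma\ext\sigma_2)$, and $\sigma\ext\exists y\,\sigma'$ is equivalent to $\forall y\,(\sigma\ext\sigma')$ if $y$ is not free in $\sigma$. Also, $\bigvee_{j\le k}(\tau+A_j)\equiv\tau+\bigwedge_{j\le k}A_j$.
  \item If $E$ is $\Sigma^0_1$ and $T\vdash E\to(A\to B)$, then $T$ proves both $E\to(\Diamond A\to\Diamond B)$ and $E\to(\tau+A\ext\tau+B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By $\Sigma^0_1$ induction along proofs, $T$ shows that $\sigma\ext\sigma'$ holds exactly when every axiom of $\sigma'$ is a theorem of $\sigma$. This gives (a). For (b), the derivability conditions yield $T\vdash E\to\Box(A\to B)$. Both claims follow, the second by the deduction theorem.
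\end{proof}

\begin{definition}[Realizations, \cite{QRC,Escape}]
Give each modal term $t$ its own arithmetical variable $y_t$. A \emph{realization} $\cdot^\circ$ assigns a $\Sigma^0_1$ formula $S^\circ(u,v_1,\dots,v_r)$ to each $r$-ary relation symbol $S$. It extends to formulas by
\begin{gather*}
  \top^\circ:=\tau(u),\qquad
  S(t_1,\dots,t_r)^\circ:=S^\circ(u,y_{t_1},\dots,y_{t_r})\lor\tau(u),\\
  (\chi\land\delta)^\circ:=\chi^\circ\lor\delta^\circ,\qquad
  (\forall x\,\delta)^\circ:=\exists y_x\,\delta^\circ,\qquad
  (\Diamond\delta)^\circ:=\tau+\Diamond_{\delta^\circ}\top .
\end{gather*}
The sequent $\varphi\vdash\psi$ belongs to $\QRCt(T)$ if, for every realization, $T$ proves (the universal closure of) $\varphi^\circ\ext\psi^\circ$.
\end{definition}

\begin{theorem}[Arithmetical soundness, \cite{QRC}]
\label{thm:soundness}
$\QRC\subseteq\QRCt(T)$.
\end{theorem}
\begin{proof}
Fix a realization and use induction on derivations. Provably in $T$, the relation $\ext$ is a preorder and $\tau(u)$ implies each $\chi^\circ$. This covers (i) and (iv). Lemma~\ref{lem:basic}(a) covers (ii), (iii) and (vii).

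For (v), from $T\vdash\varphi^\circ\ext\psi^\circ$ we get $T\vdash\Diamond_{\varphi^\circ}\top\to\Diamond_{\psi^\circ}\top$. For (vi), the formula $\neg\Diamond_{\varphi^\circ}\top$ is $\Sigma^0_1$, so $T\vdash\Diamond\Diamond_{\varphi^\circ}\top\to\Diamond_{\varphi^\circ}\top$. By the deduction theorem this is $T\vdash\Diamond_{(\Diamond\varphi)^\circ}\top\to\Diamond_{\varphi^\circ}\top$. In both cases we finish by Lemma~\ref{lem:basic}(b) with $E=\top$.

Finally, if $t$ is free for $x$ in $\chi$, then $T\vdash(\chi\subst{x}{t})^\circ\equiv\chi^\circ\subst{y_x}{y_t}$. This follows by induction on $\chi$, using Lemma~\ref{lem:basic}(b) at diamonds. So (viii) is sound because a union contains each of its members, while (ix) and (x) merely substitute one free variable for another in a theorem of $T$.
\end{proof}

\section{Arithmetical completeness}
\label{sec:completeness}

We return to the fixed formulas $\varphi,\psi$ of Section~\ref{sec:criterion}. We first interpret their instances by single sentences, and pass to realizations afterwards.

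\begin{definition}[Valuations]
A \emph{valuation} $\cdot^*$ assigns an arithmetical sentence $P^*$ to each instance $P$ that is an atom. It extends to all instances by commuting with $\top$ and $\land$, and by
\[
  (\Diamond\alpha)^*:=\Diamond\alpha^*,\qquad
  (\forall x\,\delta)^*:=\bigwedge_{d\in D}(\delta\subst{x}{d})^* .
\]
Thus $\alpha^*$ is logically equivalent to $\bigwedge_{\gamma\in\Comp(\alpha)}\gamma^*$.
\end{definition}

The idea is to make every $\beta$ with $\alpha\nVdash\beta$ so strong that, over $T+\alpha^*$, it implies the consistency of $T+\alpha^*$. This is clause (c) below. Clause (b) is what carries the induction through a diamond.

\begin{lemma}[Main lemma]
\label{lem:main}
For every instance $\alpha$ there is a valuation $\cdot^*$ such that, for all instances $\Diamond\gamma$ and $\beta$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
  \item $\alpha^*$ is true;
  \item if $\alpha\nVdash\Diamond\gamma$, then $T\vdash\gamma^*\to\alpha^*$;
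  \item if $\alpha\nVdash\beta$, then $T\vdash\alpha^*\land\beta^*\to\Diamond\alpha^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the modal depth of $\alpha$. Let $\Diamond\alpha_1,\dots,\Diamond\alpha_n$ be the components of $\alpha$ that are not atoms, where $n=0$ is allowed. Let $\cdot^{*_i}$ be the valuation given by the induction hypothesis for $\alpha_i$.

Any sentences $\rho_1,\dots,\rho_n$ determine a sentence $\nu:=\bigwedge_i\neg\rho_i$ and a valuation
\[
  P^*:=
  \begin{cases}
    \bigvee_i(\rho_i\land P^{*_i})\lor\nu & \text{if } P\in\Comp(\alpha),\\
    \bigvee_i(\rho_i\land P^{*_i}) & \text{otherwise.}
  \end{cases}
\]
We choose $\rho_i$ to say that \emph{among $\alpha_1^*,\dots,\alpha_n^*$, the first to be refuted in $T$ is $\alpha_i^*$}. To be precise, write $\Box v$ as $\exists p\,\Prf(p,v)$ with $\Prf$ bounded. The sentences $\neg\alpha_j^*$ depend primitive recursively on $\rho_1,\dots,\rho_n$, so the diagonal lemma lets us make $\rho_i$ provably equivalent to
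\[
  \exists p\,\Big(\Prf(p,\gnum{\neg\alpha_i^*})
  \land\bigwedge_{j<i}\forall q{\le}p\,\neg\Prf(q,\gnum{\neg\alpha_j^*})
  \land\bigwedge_{j>i}\forall q{<}p\,\neg\Prf(q,\gnum{\neg\alpha_j^*})\Big).
\]
The $\rho_i$ are $\Sigma^0_1$ and provably pairwise incompatible, and
\begin{equation}\label{eq:refuted}
  T\vdash\rho_i\to\neg\Diamond\alpha_i^* .
\end{equation}
By the least number principle, if some $\alpha_i^*$ is refuted then one of them is refuted first. Hence $T\vdash\nu\leftrightarrow\bigwedge_i\Diamond\alpha_i^*$. Since $\nu$ also implies $P^*$ for each atom $P\in\Comp(\alpha)$, we get
\begin{equation}\label{eq:nu}
  T\vdash\nu\leftrightarrow\alpha^* .
\end{equation}
Moreover, for every instance $\beta$,
\begin{equation}\label{eq:agree}
  T\vdash\rho_i\to(\beta^*\leftrightarrow\beta^{*_i}).
\end{equation}
This holds for atoms because $\rho_i$ excludes $\nu$ and the other $\rho_j$. It is preserved by finite conjunctions, and it is preserved by $\Diamond$ by Lemma~\ref{lem:basic}(b), as $\rho_i$ is $\Sigma^0_1$. We now check the three clauses.

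(a) Each $\alpha_i^{*_i}$ is true and $T$ is sound, so $\Diamond\alpha_i^{*_i}$ is true. If $\rho_i$ were true, then $\Diamond\alpha_i^*$ would be true by \eqref{eq:agree} and false by \eqref{eq:refuted}. So $\nu$ is true, and by \eqref{eq:nu} so is $\alpha^*$.

(b) Suppose $\alpha\nVdash\Diamond\gamma$. For each $i$ we then have $\alpha_i\nVdash\Diamond\gamma$ and $\alpha_i\nVdash\gamma$. Clauses (b) and (c) for $\alpha_i$ together give $T\vdash\gamma^{*_i}\to\Diamond\alpha_i^{*_i}$. By \eqref{eq:agree} we get $T\vdash\rho_i\land\gamma^*\to\Diamond\alpha_i^*$, and so $T\vdash\gamma^*\to\neg\rho_i$ by \eqref{eq:refuted}. Thus $T\vdash\gamma^*\to\nu$, and \eqref{eq:nu} applies.

(c) Suppose $\alpha\nVdash\beta$. One possibility is that some atom $P\in\Comp(\beta)$ is not in $\Comp(\alpha)$. Then $\nu$ refutes $P^*$, so $T$ refutes $\alpha^*\land\beta^*$ by \eqref{eq:nu}. The other is that $\alpha\nVdash\Diamond\gamma$ for some $\Diamond\gamma\in\Comp(\beta)$. Then $T\vdash\gamma^*\to\alpha^*$ by (b), whence $T\vdash\Diamond\gamma^*\to\Diamond\alpha^*$. Since $\beta^*$ implies $\Diamond\gamma^*$, we are done.
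\end{proof}

\begin{theorem}
\label{thm:sentences}
If $\alpha\nVdash\beta$, then $T\nvdash\alpha^*\to\beta^*$ for some valuation $\cdot^*$.
\end{theorem}
\begin{proof}
Take the valuation of Lemma~\ref{lem:main}. By (a) and soundness, $T+\alpha^*$ is consistent. If $T\vdash\alpha^*\to\beta^*$, then (c) gives $T\vdash\alpha^*\to\Diamond\alpha^*$, against the second incompleteness theorem.
\end{proof}

It remains to turn a valuation into a realization. Following \cite{Escape}, we let a number stand for $d_j$ when its residue modulo $m$ is $j$. Given a valuation $\cdot^*$, define
\begin{equation}\label{eq:realization}
  S^\circ(u,v_1,\dots,v_r):=\bigvee_{P=S(d_{j_1},\dots,d_{j_r})}
  \Big(u=\gnum{P^*}\land\bigwedge_{l=1}^{r}(v_l\bmod m=j_l)\Big),
\end{equation}
where $P$ runs over the instances of the displayed form. For an assignment $g$, let $E_g$ be the bounded formula $\bigwedge_{t\in X}(y_t\bmod m=g(t))$.

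\begin{lemma}[cf.\ \cite{Escape}]
\label{lem:transfer}
For every subformula $\chi$ of $\varphi$ or $\psi$ and every assignment $g$,
\[
  T\vdash E_g\to\big(\chi^\circ\equiv\tau+(\chi^g)^*\big).
\]
\end{lemma}
\begin{proof}
We use induction on $\chi$, for all $g$ at once. The case of $\top$ is trivial. For an atom, $E_g$ selects the disjunct of \eqref{eq:realization} with $P=\chi^g$. Conjunctions are handled by Lemma~\ref{lem:basic}(a).

Let $\chi=\forall x\,\delta$. Let $g_j$ agree with $g$ except that $g_j(x)=j$, and put $A_j:=(\delta^{g_j})^*$, so that $(\chi^g)^*=\bigwedge_{j<m}A_j$. Work in $T$ under $E_g$, and let $y_x$ vary while the other parameters stay fixed. A value of $y_x$ with residue $j$ satisfies $E_{g_j}$, so it makes $\delta^\circ\equiv\tau+A_j$ by the induction hypothesis. Every value has a residue $j<m$, and every $j<m$ occurs. By Lemma~\ref{lem:basic}(a),
\[
  \exists y_x\,\delta^\circ\;\equiv\;\bigvee_{j<m}(\tau+A_j)\;\equiv\;\tau+\bigwedge_{j<m}A_j .
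\]

Let $\chi=\Diamond\delta$. The induction hypothesis and the deduction theorem give $T\vdash E_g\to(\Diamond_{\delta^\circ}\top\leftrightarrow\Diamond(\delta^g)^*)$. Now apply Lemma~\ref{lem:basic}(b) in both directions.
\end{proof}

\begin{theorem}[Arithmetical completeness and decidability, \cite{Escape}]
\label{thm:main}
For every sound c.e.\ theory $T$ extending $\ISig$, we have $\QRC=\QRCt(T)$, and this set is decidable.
\end{theorem}
\begin{proof}
Given $\varphi$ and $\psi$, choose an injective assignment $g$ and put $\alpha:=\varphi^g$ and $\beta:=\psi^g$. We show that the following conditions are equivalent. This suffices, since the first is decidable.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
  \item $\alpha\Vdash\beta$.
  \item $\varphi\vdash\psi$.
  \item $T\vdash\varphi^\circ\ext\psi^\circ$ for every realization $\cdot^\circ$.
\end{enumerate}

Assume (A). Then $\alpha\vdash\beta$ by Lemma~\ref{lem:criterion}. Since $g$ is injective, $d_{g(t)}$ occurs exactly where $t$ was replaced, so $t$ is free for it. Substituting each $t\in X$ back by Rule (ix) gives (B). Next, (B) implies (C) by Theorem~\ref{thm:soundness}.

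Assume (C). Let $\cdot^*$ be any valuation, and let $\cdot^\circ$ be given by \eqref{eq:realization}. Substitute the numeral of $g(t)$ for each $y_t$, which makes $E_g$ provable. By (C) and Lemma~\ref{lem:transfer}, $T$ proves $\tau+\alpha^*\ext\tau+\beta^*$. Taking $\theta:=\beta^*$ gives $T\vdash\Box(\alpha^*\to\beta^*)$, and so $T\vdash\alpha^*\to\beta^*$ because $T$ is sound. As the valuation was arbitrary, Theorem~\ref{thm:sentences} gives (A).
\end{proof}

\section{A decidable fragment of \texorpdfstring{$\QPL(\PA)$}{QPL(PA)}}
\label{sec:QPL}

Vardanyan's Theorem concerns \emph{finitary} realizations $\cdot^\bullet$. These send $S(t_1,\dots,t_r)$ to an arithmetical formula $S^\bullet(y_{t_1},\dots,y_{t_r})$, commute with the connectives and quantifiers, and read $\Diamond$ as consistency with $T$. The logic $\QPL(T)$ consists of the modal formulas all of whose finitary realizations are provable in $T$. Our construction also recovers the corollary of \cite{Escape} about this logic.

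\begin{theorem}
For strictly positive $\varphi$ and $\psi$, we have $\varphi\vdash\psi$ if and only if $(\varphi\to\psi)\in\QPL(T)$.
\end{theorem}
\begin{proof}
From left to right, (v) and (vi) are sound by the derivability conditions, and the remaining axioms and rules by predicate logic.

Conversely, let $\cdot^*$ be any valuation, and define $S^\bullet$ by \eqref{eq:realization} with $P^*$ in place of $u=\gnum{P^*}$. Then $T\vdash E_g\to(\chi^\bullet\leftrightarrow(\chi^g)^*)$ by the induction of Lemma~\ref{lem:transfer}: split into residues at a quantifier, and use Lemma~\ref{lem:basic}(b) at a diamond. Take $g$ injective and substitute the numeral of $g(t)$ for each $y_t$. From $T\vdash\varphi^\bullet\to\psi^\bullet$ we obtain $T\vdash(\varphi^g)^*\to(\psi^g)^*$. Theorem~\ref{thm:sentences} now gives condition (A) above, and hence $\varphi\vdash\psi$.
\end{proof}

\section{Future work}
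\label{sec:future}

The valuation of Lemma~\ref{lem:main} depends on the antecedent and on the finite set $D$. One may ask whether the same recursion, carried out with parameters, gives the uniform completeness suggested in \cite{Escape}. It is also natural to try it on reflection calculi with several modalities, where one would have to compare refutations for different notions of provability.

\end{document}
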